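# Which Host Graphs Make Hitting Set Easy? Dichotomies for Hitting Paths and Connected Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitting Set can be solved greedily when its sets are subtrees of a tree. Jansen studied how far the host graph may deviate from a tree. He showed that hitting paths is fixed-parameter tractable in the cyclomatic number, but NP-complete at feedback vertex number two. We determine the exact boundary of polynomial-time solvability. For every class of host graphs closed under topological minors, hitting a given family of paths is either polynomial-time solvable or NP-complete, and seven explicit sequences of minors decide which. For hitting arbitrary connected subgraphs, two sequences decide. The algorithm combines a structure theorem for graphs that exclude these minors with a polynomial bound on the number of ways to distribute a solution along a chain of blocks. It then reduces to two tractable fragments of satisfiability.

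## 1 Introduction

In Hitting Set we are given a family of sets and ask for few elements that together meet all of them. Often the elements are the vertices of a *host graph* in which every set is connected. For example, the sets may be the routes of trains in a railway network [4, 10]. If the host graph is a tree, then a greedy algorithm finds an optimum. Jansen [7] investigated which weaker restrictions still help.

> **Hitting Connected Subgraphs**
> **Input:** A graph $G$, a family $\mathcal P$ of nonempty connected subgraphs of $G$, called *targets*, and an integer $t$.
> **Question:** Do at most $t$ vertices suffice to meet every target?

**Hitting Paths** is the special case in which all targets are simple paths. Jansen solved it in time $2^{5k}(|G|+|\mathcal P|)^{O(1)}$ on graphs of cyclomatic number $k$, and proved it NP-complete on graphs of feedback vertex number two. These results concern particular measures of closeness to a tree. We classify both problems on all graph classes closed under topological minors, and so in particular on all minor-closed classes.

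**Our results.** The classification uses the eight *gadgets* in Table 1.

| gadget | roots | edges |
|---|---|---|
| $F$ | $z$ | triangle $zab$ |
| $A_1$ | $z$ | path $abcd$, edges $za,zb,zd$ |
| $A_2$ | $z$ | triangle $abc$, edges $za,zb$ |
| $A_3$ | $z$ | triangles $zab$ and $acd$ |
| $A_4$ | $z,z'$ | triangle $zab$, edge $az'$ |
| $B_1$ | $w,w'$ | four-cycle $waw'b$, triangle $w'cd$ |
| $B_2$ | $w,w'$ | four-cycle $waw'b$, edge $ww'$ |
| $B_3$ | $w,w'$ | triangle $wab$, edges $aw',ww'$ |

*Table 1. The gadgets.*

For $H\in\{F,A_1,\dots,A_4\}$, the *bouquet* $H(n)$ consists of $n$ copies of $H$ that share their roots. For $H\in\{B_1,B_2,B_3\}$, the *string* $H(n)$ consists of $n$ copies in a row, where $w'$ of each copy is identified with $w$ of the next. A class $\mathcal C$ *realizes* $H$ if, for every $n$, some graph in $\mathcal C$ has $H(n)$ as a minor.

**Theorem 1.** *Let $\mathcal C$ be closed under topological minors. Hitting Paths on $\mathcal C$ is NP-complete if $\mathcal C$ realizes one of $A_1,A_2,A_3,A_4,B_1,B_2,B_3$. Otherwise it is solvable in polynomial time.*

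**Theorem 2.** *Let $\mathcal C$ be closed under topological minors. Hitting Connected Subgraphs on $\mathcal C$ is NP-complete if $\mathcal C$ realizes $F$ or $B_2$, even when all targets are trees with at most three leaves. Otherwise it is solvable in polynomial time.*

Consider any graph parameter that does not increase under topological minors. The theorems tell whether each problem is polynomial-time solvable for every fixed parameter value, or para-NP-complete.

| host graphs | paths | connected subgraphs |
|---|---|---|
| bounded cyclomatic number or vertex cover number | P | P |
| strings of four-cycles glued at opposite vertices | P | P |
| strings of arbitrary cycles glued at adjacent vertices | P | NP-complete |
| trees with any number of cycles attached at single vertices | P | NP-complete |
| cacti of maximum degree three | NP-complete | NP-complete |

*Table 2. Some cases of the classification.*

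As Table 2 shows, tractable classes can have unbounded feedback vertex number. They can also be tractable for different reasons. The second row reduces to satisfiability of formulas whose clauses are intervals, and the third reduces to 2-SAT. If both kinds of cycle may occur in one string, then the class realizes $B_1$ and Hitting Paths becomes NP-complete.

The exponent of our running time depends on the class, so Jansen's algorithm remains faster for bounded cyclomatic number. Theorem 5 shows that our general algorithm cannot be made fixed-parameter tractable unless FPT = W[1].

**Related work.** We take two ideas from Jansen [7]: exchanging an expensive partial solution for a separator, and using multiple valued 2-SAT once the number of solution vertices on each degree-two path is fixed. Hitting Paths is also known as Station Cover, for which Weihe [10] and Bläsius et al. [4] studied data reduction.

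Aravind and Saxena [2] and Gima et al. [5] considered targets that are geodesic intervals. The reductions in [5] can be read as hardness proofs for Hitting Paths at feedback vertex number one, at vertex integrity four, and at bandwidth four. Their host graphs have large $A_1(n)$ or $A_2(n)$ minors. Describing a boundary by finitely many sequences of graphs follows the viewpoint of universal obstructions [9].

**Organization.** Section 2 collects tools. Section 3 gives the algorithm and the structure theorem, and Section 4 gives the reductions.

## 2 Preliminaries

**Graphs.** Graphs are finite and simple, and we identify components with their vertex sets. We write $U+v$ for $U\cup\{v\}$, and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. A *block* is a bridge or a maximal 2-connected subgraph.

A *model* of $H$ in $G$ assigns disjoint connected *branch sets* to the vertices of $H$, such that adjacent vertices receive adjacent sets. In a *rooted* minor, specified vertices of $G$ must lie in the branch sets of the roots. Topological minors arise by deleting vertices and edges and suppressing vertices of degree two.

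**Proposition 1** (Huynh et al. [6, Theorem 1]). *For every $k$ there is a $d$ such that each graph without a $2\times k$ grid minor has a $d$-coloring with the following property: in every 2-connected subgraph, some color occurs exactly once.*

**Hitting set.** We write $|I|$ for the size of an instance. For $U\subseteq V(G)$, let $\tau(U)$ be the minimum size of a set hitting the targets contained in $U$. An *optimum for $U$* is such a set of size $\tau(U)$. If $G[U]$ is a tree, then $\tau(U)$ can be computed greedily. A target that meets $U$ either lies in $U$ or meets $N(U)$. This gives the following exchange rule.

**Observation 1.** *Every hitting set $X$ satisfies $|X\cap U|\ge\tau(U)$. Replacing $X\cap U$ by an optimum for $U$ and adding $N(U)$ gives another hitting set.*

**Satisfiability.** A *regular literal* has the form $x\le c$ or $x\ge c$, where $x$ ranges over a finite interval of integers. Satisfiability of conjunctions of clauses with at most two regular literals, which we call *regular 2-SAT*, is decidable in polynomial time [3]. We also use a special case of the tractability of $\beta$-acyclic formulas [8].

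**Proposition 2.** *Satisfiability is decidable in polynomial time for Boolean CNF formulas in which the variables of each clause have consecutive indices.*

*Proof.* Discard tautologies and eliminate the variables in order by resolution. Two clauses containing the first variable have nested variable sets. Their resolvent is therefore a tautology, or it is the longer clause without its first literal. Thus every clause that is kept is a suffix of an input clause. ∎

The next proposition limits the number of ways to distribute a solution.

**Proposition 3.** *Given integers $c_{ij}$ for $0\le i<j\le r$, at most $r+1$ integer vectors $y$ satisfy*
$$c_{ij}\le y_{i+1}+\dots+y_j\le c_{ij}+1\qquad\text{for all } i<j.$$
*They can be listed in polynomial time.*

*Proof.* Represent a solution by its prefix sums $p_0=0,p_1,\dots,p_r$. The difference $\delta$ of two such vectors satisfies $\delta_0=0$ and $|\delta_j-\delta_i|\le1$ for all $i,j$. It therefore cannot have both a positive and a negative entry. So the solutions are totally ordered coordinatewise. Each $p_j$ has at most two possible values, so there are at most $r+1$ solutions. The same bound applies to each initial subsystem. We can therefore list the solutions by adding one coordinate at a time. ∎

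## 3 Algorithms

We first describe the graphs on which the algorithm works. Section 3.1 solves the problem when the distribution of the solution is prescribed, and Section 3.2 finds this distribution. Section 3.3 shows that excluding the seven obstructions forces the required structure.

**Definition 1.** A *petal* with root $y$ is a 2-connected graph $Q$ containing $y$ such that $Q$ is a cycle or $Q-y$ is a star. Its *interior* is $V(Q)\setminus\{y\}$. A petal that is not a cycle is a *star petal*. A *bush* is obtained from a rooted tree, possibly a single vertex, by attaching any number of petals. Each petal is attached by identifying its root with a tree vertex.

**Definition 2.** A component $D$ of $G-Z$ is *tame* if one of the following holds.

- **(T1)** $N(D)=\{z\}$, and $G[D+z]$ is a bush rooted at $z$.
- **(T2)** $|N(D)|\ge2$, one vertex $a\in D$ is incident with all edges between $D$ and $Z$, and $G[D]$ is a bush rooted at $a$.
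- **(T3)** $G[D]$ is a path on at least two vertices, and the edges between $D$ and $Z$ are two disjoint edges, one at each end. We then call $D$ a *thread*.

**Definition 3.** Let $D$ be a component of $G-Z$ with exactly two neighbors $w_0,w_r$. Suppose that $r\ge2$ and that there are distinct $w_1,\dots,w_{r-1}\in D$ such that the *spine* $W=\{w_0,\dots,w_r\}$ has the following properties.

- Apart from possibly $w_0w_r$, edges of $G[W]$ join consecutive vertices.
- Every component of $G[D\setminus W]$ has neighborhood $\{w_{i-1},w_i\}$ for some $i$, or satisfies (T1) with its neighbor among $w_1,\dots,w_{r-1}$.

The *link* $L_i$ is the union of the components with neighborhood $\{w_{i-1},w_i\}$. We call $D$ a *chain* if it is of one of two kinds.

- *Bypassed:* each $w_{i-1}w_i$ is an edge, and each link is empty or a single tame component of $G-(Z\cup W)$.
- *Narrow:* there are no (T1) components, and for each $i$ one of the following holds. Either $w_{i-1}w_i$ is an edge and $|L_i|\le1$, or it is not an edge and $L_i$ is a *pair*, meaning two vertices that are both adjacent to $w_{i-1}$ and $w_i$.

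An *$s$-decomposition* of $G$ is a set $Z$ of at most $s$ vertices such that every component of $G-Z$ is tame or a chain, with at most $s$ chains. A component fitting several descriptions is assigned to one of them.

The decomposition partitions $V(G)$ into *parts*: the threads (including those that are links), the petal interiors, the pairs, and all remaining vertices as singletons.

Throughout Sections 3.1 and 3.2 an $s$-decomposition is given. We assume that **all targets are paths, or there are at most $s$ threads and petals in total**.

### 3.1 Hitting Targets with Budgets

**Lemma 1.** *Suppose that no target is a single vertex. Let each part $S$ have an integer budget $b(S)\ge0$, where $b(S)\le\tau(S)$ for petal interiors. In time $|I|^{O(s)}$ one can decide whether some hitting set $X$ satisfies $|X\cap S|\le b(S)$ for all parts $S$.*

*Proof.* If $b(S)\ge|S|$, put all of $S$ into $X$ and delete the targets meeting $S$. Call $S$ *active* if $0<b(S)<|S|$. It remains to choose exactly $b(S)$ vertices in each active part.

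*Step 1: pairs.* Let $D$ be a narrow chain with active pairs $S_1,\dots,S_q$, in order. For a target $P$, take a component of $G[V(P)\cap D]$ and intersect it with $S_1\cup\dots\cup S_q$. Call the result a *trace* of $P$.

A connected subset of $D$ cannot pass a pair without meeting it. Hence the pairs met by a trace have consecutive indices. If $P$ is not contained in $D$, call its traces *outer*. Each corresponding component is then adjacent to $w_0$ or $w_r$. So the indices met by an outer trace form an initial or a final segment, possibly empty.

A solution omits exactly one vertex of each active pair. The initial outer traces that it misses are therefore nested, and so are the final ones. Guess the largest missed trace of each kind, say $T$ and $T'$, using $\emptyset$ if there is none. For the correct guess, an outer trace is missed exactly when it is contained in $T$ or in $T'$.

Require that all other outer traces are hit, along with the traces of targets inside $D$. This is a CNF formula with one variable per active pair, and Proposition 2 applies. Reject the guess if the formula is unsatisfiable. Otherwise delete all targets that have a required trace.

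There are $|I|^{O(s)}$ guesses over all chains. For the correct guess, the solution hits all remaining targets in active threads and petal interiors. Conversely, for any accepted guess, hitting them there completes a solution.

*Step 2: threads and petals.* Every target inside the interior of a star petal contains the center of the star. An active such interior therefore has budget one and contains a target.

Suppose first that there are at most $s$ threads and petals. Guess the chosen vertex in each active star interior. In every other active thread or petal interior $S$, guess the first and last chosen vertex. A target not contained in $S$ meets $S$ in the union of a prefix and a suffix, so the guess determines whether it is hit there. The targets inside $S$ are intervals and are handled greedily.

Now suppose that all targets are paths. For an active star interior $S$, let $R_S$ be any target inside $S$. For the other active threads and petal interiors, let $R_S=G[S]$. All chosen vertices of $S$ must lie on the path $R_S$. Introduce variables $x_1,\dots,x_b$ for their positions, where $b=b(S)$.

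A target inside $S$ meets $R_S$ in an interval $[p,q]$. Add the clauses
$$x_1\le q,\qquad x_i\ge p\ \vee\ x_{i+1}\le q\quad(1\le i<b),\qquad x_b\ge p.$$
Sorted positions that hit $[p,q]$ satisfy them. Conversely, in any satisfying assignment the first $x_i\ge p$ lies in $[p,q]$.

Consider any other remaining target $P$, and its maximal subpaths within active threads and petal interiors. If $P$ continues beyond both ends of such a subpath, then the part has two neighbors. It is therefore a thread, and $P$ contains all of it. So $P$ is hit automatically.

Otherwise $P$ has at most two such subpaths, one at each end. In a thread or cycle interior, such a subpath is a prefix or suffix, and we express hitting it by $x_1\le q$ or $x_b\ge p$. In a star interior it meets $R_S$ in a possibly empty interval, and we use $p\le x_1\le q$. By distributivity, the disjunction of the two conditions is a conjunction of at most four regular 2-clauses.

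The sorted positions of a solution satisfy all clauses. Every satisfying assignment hits all remaining targets within the budgets. Thus regular 2-SAT finishes the test. ∎

### 3.2 Finding the Budgets

Let $K$ be the union of $Z$ and all spines. An *anchor* is a vertex of $K$, or the vertex $a$ of a (T2) component or link. Each anchor is the root of a possibly trivial bush, where we merge all (T1) components attached to the same vertex. For a tree vertex $v$ of one of these bushes, let $U_v$ be the set of vertices of the bush strictly below $v$. Then $N(U_v)\subseteq\{v\}$.

Let $\beta(U)$ be the sum of $\tau(S)$ over the petal interiors $S\subseteq U$. Clearly $\beta(U)\le\tau(U)$. Call $v$ *tight* if $\tau(U_v+v)=\beta(U_v)$.

**Lemma 2.** *In time $|I|^{O(s)}$ one can delete targets, decreasing the optimum by a known amount, so that no target is a single vertex and all tree vertices are tight.*

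*Proof.* For each single-vertex target, select its vertex and delete the targets containing it.

Then process the tree vertices bottom-up. When we reach $v$, every component of $G[U_v]$ is a petal interior or a set $U_u+u$ with $u$ tight. Hence $\tau(U_v)=\beta(U_v)$. Test whether $v$ is tight by applying Lemma 1 to the targets inside $U_v+v$. Use budget $\tau(S)$ on the petal interiors in $U_v$, and zero elsewhere.

If $v$ is not tight, every hitting set has at least $\beta(U_v)+1$ vertices in $U_v+v$. An optimum for $U_v$ together with $v$ has this size and hits every target meeting $U_v+v$. Deleting these targets therefore decreases the optimum by exactly $\beta(U_v)+1$. It makes $v$ and its descendants tight, and does not affect the other processed vertices. ∎

**Theorem 3.** *Given an $s$-decomposition, the minimum size of a hitting set can be computed in time $|I|^{O(s)}$, provided that all targets are paths or there are at most $s$ threads and petals.*

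*Proof.* Apply Lemma 2. We can now compute $\tau(L)$ for every tame component or link $L$. We use tightness for (T1) and (T2), the greedy algorithm for threads, and inspection for pairs.

For a chain $D$ and $0\le i<j\le r$, define
$$D(i,j)=L_{i+1}\cup\dots\cup L_j\ \cup\bigcup_{i<h<j}(U_{w_h}+w_h).$$
Then $N(D(i,j))\subseteq\{w_i,w_j\}$. Assume for now that $\tau(D(i,j))$ is known whenever $j-i<r$.

Choose a minimum hitting set $X$ with as many vertices of $K$ as possible, and subject to this with as many anchors as possible.

**Claim.** *The set $X$ has the following properties.*

1. *For every anchor $v$, it has exactly $\tau(S)$ vertices in each petal interior $S\subseteq U_v$, and no other vertices in $U_v$.*
2. *The nonnegative numbers $|X\cap D|-\tau(D)$, over all tame components $D$ of $G-Z$, sum to at most $s$.*
3. *If $X$ contains none of $w_{i+1},\dots,w_{j-1}$, then*
$$\tau(D(i,j))\le|X\cap D(i,j)|\le\tau(D(i,j))+1.$$

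*Proof.* All three statements use Observation 1.

If the first fails, then $|X\cap U_v|>\beta(U_v)=\tau(U_v)$. Replace $X\cap U_v$ by an optimum and add $v$. The result is smaller, or it has the same size, no fewer vertices of $K$, and more anchors.

If the second fails, replace $X$ by an optimum in every tame component and add $Z$. This gives a smaller hitting set.

If the upper bound in the third fails, replace $X\cap D(i,j)$ by an optimum and add $w_i,w_j$. No vertex of $K$ is removed. The result is smaller, or it has the same size and more vertices of $K$. ⌟

By property 1, the number of vertices of $X$ in a tame component or link determines the number in each of its parts. Guess $X\cap Z$ and the numbers in property 2. There are $|I|^{O(s)}$ possibilities.

For a chain, put $y_h=|X\cap L_h|$. Consider a stretch of the spine whose inner vertices avoid $X$. Properties 1 and 3 show that the $y_h$ on this stretch satisfy a system as in Proposition 3, with
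$$c_{ij}=\tau(D(i,j))-\sum_{i<h<j}\beta(U_{w_h}).$$
For each chain we guess one of the following.

- *None of $w_1,\dots,w_{r-1}$ is in $X$.* Proposition 3 lists at most $r$ candidates for $(y_1,\dots,y_{r-1})$. There are two candidates for $y_r$.
- *The first and last of these vertices in $X$ are $w_f$ and $w_g$.* Proposition 3 lists the candidates for $(y_1,\dots,y_f)$ and for $(y_{g+1},\dots,y_r)$. Let $M=D(f,g)\cup\{w_f,w_g\}$, where $D(f,f)=\emptyset$. Pay $\tau(D(f,g))+|\{w_f,w_g\}|$ and delete all targets meeting $M$. This amount suffices to hit them, and it is at most $|X\cap M|$. Give the parts inside $M$ budget zero.

Each chain contributes polynomially many choices, and together the guesses prescribe a budget for every part. Discard guesses with negative budgets and test the others by Lemma 1. Return the least sum of budgets and payments over all accepted guesses.

Every accepted guess gives a hitting set of at most that size. The guess describing $X$ is accepted and has value at most $|X|$. So the answer is correct.

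It remains to supply the values $\tau(D(i,j))$. For $j-i=1$ they are known. For $j-i\ge2$, the graph induced by $D(i,j)\cup\{w_i,w_j\}$ has the decomposition $\{w_i,w_j\}$, with $D(i,j)$ as its only component. Run the procedure above on this graph and the targets inside $D(i,j)$. It uses only values for shorter intervals. Processing intervals by increasing length requires polynomially many runs. ∎

### 3.3 Decomposing the Host Graph

Fix $n$. Call a graph *clean* if it has none of $A_1(n),\dots,A_4(n),B_1(n),B_2(n),B_3(n)$ as a minor.

**Lemma 3.** *Let $H$ be a connected graph with root $z$, in which all other vertices have degree at least two. Then $H$ is a bush, or it has $A_1$, $A_2$ or $A_3$ as a rooted minor.*

*Proof.* Let $Q$ be a 2-connected block and let $y$ be its vertex closest to $z$. We may contract a path from $z$ to $y$, so it suffices to find gadgets rooted at $y$.

If $Q-y$ contains a cycle, then two paths from $y$ to this cycle that meet only in $y$ yield $A_2$. Assume therefore that $Q-y$ is a tree $T$. All its leaves are adjacent to $y$.

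Suppose that $a\in V(T)$ is a cut vertex of $H$. By the degree condition, the part that $a$ cuts off from $z$ contains a cycle when $a$ is included. This cycle and a cycle of $Q$ through $y$ and $a$ yield $A_3$.

Suppose that $Q$ is not a petal. Then $y$ has at least three neighbors in $T$, and a longest path $v_1\dots v_k$ of $T$ has $k\ge4$. Contracting the rest of $T$ onto this path makes some inner vertex $v_i$ adjacent to $y$. After reversing the path if necessary, $i\le k-2$. The branch sets
$$\{v_1,\dots,v_{i-1}\},\quad\{v_i\},\quad\{v_{i+1},\dots,v_{k-1}\},\quad\{v_k\}$$
yield $A_1$.

If no gadget occurs, every 2-connected block is thus a petal with no cut vertex in its interior. Hence $H$ is a bush. ∎

**Lemma 4.** *Let $G$ be connected, let $Z\ne\emptyset$, and suppose that all vertices outside $Z$ have degree at least two. Every component $D$ of $G-Z$ that is not tame satisfies one of the following.*

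1. *After identifying $N(D)$ into a vertex $z$, the graph on $D+z$ has a rooted $A_1$, $A_2$ or $A_3$ minor.*
2. *For some $z'\in N(D)$, after identifying $N(D)\setminus\{z'\}$ into $z$, the graph on $D+z+z'$ has a rooted $A_4$ minor.*

*If $G$ is clean, at most $n2^{|Z|}(|Z|+3)$ components are not tame.*

*Proof.* If $|N(D)|=1$, apply Lemma 3. If $|N(D)|\ge2$ and one vertex $a\in D$ meets all edges to $Z$, apply Lemma 3 to $G[D]$ rooted at $a$, and contract an edge from $a$ to $Z$. In the remaining case there are disjoint edges $az_a$ and $bz_b$ from $D$ to $Z$.

Suppose that these are the only such edges. Identify $z_a$ with $z_b$, which preserves degrees in $D$. The resulting root lies on a cycle and is not a cut vertex. If the resulting graph were a bush, it would be a single petal. Then $G[D]$ would be a tree with all leaves in $\{a,b\}$, and hence a thread. So Lemma 3 gives outcome 1.

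Suppose that there is a third edge $cz_c$. We find disjoint adjacent connected sets $D_1,D_2\subseteq D$ such that $D_1$ has at least two neighbors in $Z$ and $D_2$ has at least one.

- If $c\in\{a,b\}$, say $c=a$, take a path from $a$ to $b$ in $G[D]$ and split off $b$ as $D_2$.
- Otherwise assume by symmetry that $z_c\ne z_a$. A minimal tree in $G[D]$ containing $a,b,c$ has $b$ or $c$ as a leaf. Split off that leaf as $D_2$.

Choose a neighbor $z'\in Z$ of $D_1$ such that $D_2$ has a neighbor in $Z\setminus\{z'\}$. This gives outcome 2.

Finally, suppose that $n+1$ components have the same neighborhood and the same gadget, and in outcome 2 the same $z'$. Contracting one of them performs the required identification. The other $n$ then form some $A_i(n)$. The stated bound follows. ∎

From now on let $G$ be clean and connected, with minimum degree at least two. Contracting one side of the $2\times4n$ grid gives a graph containing $A_1(n)$. Proposition 1 therefore provides a coloring of $G$ with $d=d(n)$ colors.

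A petal with root $y$ is *pendant* if its interior is a component of $G-y$. The *level* of $D\subseteq V(G)$ is the largest number of colors on a 2-connected block of $G[D]$ that is not a pendant petal. It is zero if there is no such block.

**Lemma 5.** *Let $Z\ne\emptyset$ and let $D$ be a component of $G-Z$. There is a set $Y\subseteq D$, of size bounded in terms of $n$ and $|Z|$, with the following property. Every component of $G[D\setminus Y]$ is tame or a chain with respect to $Z\cup Y$, or has smaller level than $D$.*

*Proof.* In this proof, "bounded" means bounded in terms of $n$ and $|Z|$.

Choose $\rho\in D$ with a neighbor in $Z$. The *top* $t(Q)$ of a block $Q$ of $G[D]$ is its vertex closest to $\rho$. The *children* of $Q$ are the blocks whose tops lie in $Q-t(Q)$. Its *branch* is the component of $G[D]-t(Q)$ containing $Q-t(Q)$.

The *trunk* consists of all blocks $Q$ whose branch is not tame with respect to $Z+t(Q)$, together with their ancestors. A *side branch* is the branch of a non-trunk block that has top $\rho$ or a parent in the trunk. Side branches are tame. The *cell* $C_Q$ of a trunk block $Q$ consists of the vertices of $Q-t(Q)$ and the side branches attached to them. Cells are connected and pairwise disjoint.

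**Claim 1.** *The trunk has boundedly many leaves, and boundedly many cells have a neighbor in $Z$.*

*Proof.* The branches of the leaves are disjoint and not tame. The rest of $D$ is connected, so we can contract it to a vertex $z^*$. Each of these branches has only one neighbor in the contracted set. Its vertices therefore keep their degrees, and it is not tame with respect to $Z+z^*$. Lemma 4 bounds the number of leaves.

Along a root-to-leaf path of the trunk, consecutive cells are adjacent. If $4n|Z|$ of them have neighbors in $Z$, then one vertex of $Z$ is adjacent to $4n$ of them. Contracting gives a path on $4n$ vertices with a common neighbor. This graph contains $A_1(n)$. ⌟

Call a trunk block $Q$ *linear* if it has exactly one child in the trunk and its cell has no neighbor in $Z$. By Claim 1, all but boundedly many trunk blocks are linear. The *terminals* of a linear block are $w=t(Q)$ and the top $w'$ of its trunk child. Put $G_Q=G[C_Q+w]$.

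We say that $Q$ *shows* $F$, $A_1$, $A_2$ or $A_3$ if $G_Q$ has a model of that gadget with both terminals in the branch set of $z$. It shows $B_2$, $B_3$, or a *square* (the four-cycle $waw'b$) if $G_Q$ has that graph as a minor rooted at the terminals, in either order.

A linear block is *regular* unless it shows one of $A_1,A_2,A_3,B_2,B_3$, or shows both $F$ and a square. All other trunk blocks are *special*.

Along a root-to-leaf path, we can contract unwanted blocks and combine the models in the others. We obtain a forbidden minor from any of the following:

- $n$ blocks showing the same $A_i$;
- $n$ blocks showing $B_2$;
- $2n$ blocks showing $B_3$, since $n$ of them have the same direction;
- $2n$ blocks that alternately show a square and $F$, starting with a square, since they give $B_1(n)$.

Hence there are boundedly many special blocks.

For a regular block $Q$, let $L$ be $C_Q$ without $w'$ and without the side branches at $w'$.

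**Claim 2.** *Let $Q$ be regular.*

1. *If $ww'$ is an edge, then $L$ is empty or a single tame component with neighborhood $\{w,w'\}$. If moreover $Q$ does not show $F$, then $|L|\le1$ and $C_Q$ contains no side branch.*
2. *If $ww'$ is not an edge, then $Q$ shows a square, $L$ is a pair, and $C_Q$ contains no side branch.*

*Proof.* A side branch in $C_Q$ has only one neighbor, so it satisfies (T1). By the degree condition its bush contains a cycle. Thus $Q$ shows $F$ whenever $C_Q$ contains a side branch.

Suppose that $ww'$ is an edge. Since $Q$ is a block, each component of $G[L]$ is adjacent to both terminals. Two components would give $B_2$. If there is one component and it is not tame, apply Lemma 4. Outcome 1 makes $Q$ show some $A_i$, by contracting $ww'$. Outcome 2 makes $Q$ show $B_3$, which is $A_4$ with an edge between its roots. Finally, a tame $L$ with at least two vertices is a thread or contains a cycle. In both cases $Q$ shows $F$.

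Suppose that $ww'$ is not an edge. Then $Q$ contains two internally disjoint paths between the terminals, and so shows a square. Being regular, it does not show $F$, and has no side branch in its cell. If one of the paths had at least two inner vertices, contracting the other would give $F$. So the paths are $waw'$ and $wbw'$.

Suppose that $Q-\{w,a,w',b\}$ has a component $E$. It has at least two neighbors among these four vertices. If it is adjacent to both terminals, contracting $wa$ gives $B_2$. Otherwise it is adjacent to, say, $a$ and one of $w,b,w'$. Contracting the path $wbw'$ then gives $F$. Hence $E$ does not exist, and $L$ is a pair. ⌟

On each root-to-leaf path, consider the regular blocks that have a pair or show $F$. No regular block is of both kinds. The kind changes fewer than $2n$ times, since $G$ excludes $B_1(n)$. Mark each block whose kind differs from the preceding one. Let $Y$ consist of:

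- $\rho$ and the tops of all marked blocks;
- the tops of all special blocks and of their trunk children;
- both ends of every special bridge;
- a vertex of unique color in every special 2-connected block.

A *run* is a maximal sequence $Q_1,\dots,Q_r$ of regular blocks, each the trunk child of the previous one, such that $t(Q_2),\dots,t(Q_r)\notin Y$. Its terminals $w_0,\dots,w_r$ satisfy $w_0,w_r\in Y$. Different runs have different last terminals, so there are boundedly many runs. For each run consisting of one block with a pair, add that pair to $Y$. The size of $Y$ is bounded.

We now inspect the components of $G[D\setminus Y]$. Side branches at vertices of $Y$ are tame. By Claim 2, a run with $r=1$ leaves at most one further component, which is tame. A run with $r\ge2$ leaves a chain with spine $w_0,\dots,w_r$. Indeed, the marks ensure that the run has no pair or has no block showing $F$. By Claim 2, the chain is bypassed in the first case and narrow in the second.

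Every other component lies in the cell of a special block $Q$ and contains a vertex of $Q-Y$. So $Q$ is 2-connected. It is not a pendant petal, since then its interior would avoid $\rho$ and form a tame branch without children. Thus $Q$ counts towards the level of $D$.

Each 2-connected block of this component either comes from a side branch or lies in $Q-Y$. In the first case it is a pendant petal. In the second it has fewer colors than $Q$. Hence the component has smaller level than $D$. ∎

**Theorem 4.** *For every $n$ there is an $s$ such that every clean connected graph of minimum degree at least two has an $s$-decomposition. For fixed $n$, one can be found in polynomial time.*

*Proof.* Start with a single vertex as $Z$. In each round, apply Lemma 5 to every component that is neither tame nor a chain, and add the resulting sets to $Z$. Lemma 4 bounds the number of these components. Tame components and chains found earlier do not change.

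Levels lie between $0$ and $d$, so the process ends after at most $d+1$ rounds. The final size of $Z$ is therefore bounded in terms of $n$. By Lemma 4, so is the number of components that are not tame.

To find a decomposition, try all sets $Z$ of size at most $s$. Tameness can be checked from the blocks of a component and its edges to $Z$. The inner spine of a chain $D$ consists exactly of the vertices that separate $w_0$ from $w_r$ in $G[D\cup\{w_0,w_r\}]-w_0w_r$. So chains can also be recognized in polynomial time. ∎

*Proof of the algorithmic parts of Theorems 1 and 2.* Suppose that $\mathcal C$ realizes none of the seven gadgets. Since $H(n)$ is a minor of $H(n+1)$, there is an $n$ for which all graphs in $\mathcal C$ are clean.

Repeatedly remove a vertex $v$ of degree at most one, as in [7]. If $\{v\}$ is a target, select $v$ and delete the targets containing it. Otherwise every target containing $v$ contains its neighbor, and we delete $v$ from these targets. Then apply Theorems 4 and 3 to each remaining component. This solves Hitting Paths.

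For Theorem 2, choose $n$ such that all graphs in $\mathcal C$ exclude $F(n)$ and $B_2(n)$. They are clean, because $F(n)$ is a minor of each $A_i(n)$, of $B_1(n)$, and of $B_3(n)$. Preprocess and decompose as before. Excluding $F(n)$ gives three bounds.

- There are fewer than $n$ petals, as we can contract everything outside their interiors.
- Each chain has fewer than $n$ threads, as we can contract the spine of a bypassed chain.
- At most $n$ threads join any two vertices of $Z$, as we can contract one of them with its neighbors.

So Theorem 3 applies after increasing $s$. ∎

## 4 Hardness proofs

We first show that every graph with a large obstruction minor can encode satisfiability. We then construct such graphs within a given class.

**Lemma 6.** *For each gadget $H$ there is a polynomial $p$ with the following property. Given a 3-CNF formula $\varphi$ and a graph $G$ with a model of $H(p(|\varphi|))$, one can compute in polynomial time an instance on $G$ that has a solution exactly when $\varphi$ is satisfiable. Its targets are paths if $H\ne F$, and trees with at most three leaves if $H=F$.*

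*Proof.* Let $\varphi$ have $k$ variables and $m$ clauses. We may assume that each clause has three distinct variables. We first build an instance on a minor of $H(n)$, with $n$ polynomial in $k+m$.

*The gadgets $F,A_1,\dots,A_4,B_3$.* The first $k$ copies represent the variables, with $a$ and $b$ standing for the two literals. In each of them, make the edge $ab$ a *forcing target*. All forcing targets will be disjoint, and $t$ will be their number. A solution therefore chooses one vertex from each, and nothing else.

For $F$, add for each clause the star consisting of $z$ and its three literals. This is the Boolean case of the construction in [7, Theorem 4].

For the other gadgets, give each clause its own copy. For $A_4$ and $B_3$, give it two consecutive copies, and write $\hat a,\hat b$ for the vertices of the second. Use the following forcing targets and *arms*.

| gadget | forcing targets | three arms |
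|---|---|---|
| $A_1$ | $ab,\ cd$ | $(a),\ (d),\ (b,c)$ |
| $A_2$ | $abc$ | $(a,b),\ (a,c),\ (b,c)$ |
| $A_3$ | $ab,\ cd$ | $(b),\ (a,c),\ (a,d)$ |
| $A_4$ | $ab,\ \hat a\hat b$ | $(b),\ (\hat b),\ (a,z',\hat a)$ |
| $B_3$ | $ab,\ \hat a\hat b$ | $(b),\ (w',\hat b),\ (a,w',\hat a)$ |

In each row, a choice of one vertex per forcing target can hit any two arms, but cannot hit all three.

For $j=1,2,3$, add a target that starts at the $j$th literal of the clause, goes to $z$, and follows the $j$th arm. For $B_3$, it instead reaches the arm along the edges $ww'$ of the string, through $w$ of the clause's first copy. These three targets can be hit exactly when one of the literals is chosen.

*The gadgets $B_1$ and $B_2$.* In each four-cycle $waw'b$ used below, add the targets $(a,w,b)$ and $(a,w',b)$. If a solution avoids both $a$ and $b$ in $j\ge1$ of these four-cycles, it contains at least $j+1$ of their roots. A budget of one per four-cycle therefore forces exactly one of $a,b$ in each, and no root.

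For $B_2$, use $k$ copies and let $t=k$. The vertices $a,b$ of the $i$th copy stand for the literals of the $i$th variable. For each clause, add the path through the whole string that visits its three literals and otherwise uses the edges $ww'$.

For $B_1$, start with $B_1(k(m+1))$. By contracting four-cycles, obtain vertices $v_0,\dots,v_m$ with $k$ triangles attached to each, joined by four-cycles $v_{j-1}a_jv_jb_j$. The two outer vertices of the $i$th triangle at $v_j$ stand for the literals of the $i$th variable. Their edge is a forcing target. Write $\ell^j$ for the vertex of literal $\ell$ at $v_j$, and put $t=k(m+1)+m$.

For every literal $\ell$, every $j\ge1$, and each $e\in\{a_j,b_j\}$, add the target
$$(\ell^{j-1},v_{j-1},e,v_j,\bar\ell^{\,j}).$$
One of $a_j,b_j$ is not chosen, so these targets say that all $m+1$ assignments agree. If the $j$th clause is $\ell_1\vee\ell_2\vee\ell_3$, add
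$$(\ell_1^{j-1},v_{j-1},a_j,v_j,\ell_2^{j})\qquad\text{and}\qquad(\ell_3^{j-1},v_{j-1},b_j).$$
Some choice between $a_j$ and $b_j$ completes a hitting set for both exactly when the clause is satisfied.

*Lifting to $G$.* Take a model in $G$ of the graph just used. Fix a spanning tree of every branch set, and one edge of $G$ for every modeled edge. Call the ends of these edges *attachments*.

The solutions above use only copies of $a,b,c,d$. For each such vertex $v$ we choose a vertex $v^*$ in its branch set. If $v$ has degree at most three, choose $v^*$ on all tree paths between its attachments; for three attachments this is their median. The only other case is $a$ in $A_3$. Every target with $a$ as an inner vertex uses the edge $za$, so we let $a^*$ be the attachment of that edge.

Route each target through the chosen trees and edges. If it ends at one of these vertices $v$, extend it to $v^*$. Paths become paths, and the stars for $F$ become trees with three leaves. Every lifted target whose original contained $v$ contains $v^*$. So solutions lift to $G$. Conversely, mapping the vertices of a solution in $G$ to their branch sets gives a solution of the original instance. ∎

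**Lemma 7.** *If $\mathcal C$ is closed under topological minors and realizes $H$, then a graph in $\mathcal C$ with a model of $H(n)$ can be constructed in time polynomial in $n$.*

*Proof.* Take graphs in $\mathcal C$ with models of $H(m)$ for arbitrarily large $m$. Keep only a spanning tree of each branch set and one edge per modeled edge. Repeatedly delete vertices of degree one, and contract edges within branch sets that have an end of degree two. These operations stay within $\mathcal C$. Afterwards every branch set has bounded size, except those of $z$ and $z'$ in a bouquet.

*Strings.* Keep every second copy of $H$, with the branch sets of both its roots, and call it a *unit*. Between consecutive units keep only one path. Its ends mark an exit in one unit and an entry in the next.

Up to isomorphism there are finitely many marked units with their models. So one fixed unit occurs arbitrarily often as $m$ grows. Keep $n$ occurrences of it. Reduce everything between consecutive occurrences to a path, and then to an edge. Thus $\mathcal C$ contains the graph consisting of $n$ copies of this unit joined in a row by edges. This graph has a model of $H(n)$.

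*Bouquets.* Root the trees of $z$ and, if present, $z'$ arbitrarily. For a set $J$ of copies, consider their attachments in these trees. Delete the other copies and keep the minimal subtrees spanning the attachments. Suppress every remaining tree vertex that is not the lowest common ancestor of two, possibly equal, attachments. The resulting graph $G_J$ belongs to $\mathcal C$ and has a model of $H(|J|)$.

Each remaining tree vertex is determined by the set of attachments at or below it, and ancestry corresponds to inclusion of these sets (cf. [1]). Hence $G_J$ can be computed in polynomial time from the isomorphism types of the copies, with their models and outgoing edges, and the following relation on attachments:
$$u\text{ is at or below }\operatorname{lca}(u',u'').$$

Order the copies. Color each increasing triple of copies by their types and by this relation on their attachments. The number of colors is bounded independently of $m$. By Ramsey's theorem, one fixed color has arbitrarily large homogeneous sets. For such a set $J$ of size $n\ge3$, this color and $n$ determine all types and the entire relation. We can therefore construct $G_J$ in polynomial time. ∎

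Lemmas 6 and 7 give polynomial-time reductions from 3-SAT in all the hard cases. Membership in NP is immediate. This completes the proofs of Theorems 1 and 2.

We finish by showing that the exponent in Theorem 3 must depend on $s$, unless FPT = W[1].

**Theorem 5.** *Hitting Paths is W[1]-hard parameterized by $s$, even when an $s$-decomposition is given.*

*Proof.* Consider formulas with $k$ variables over $\{1,\dots,M\}$ and at most three regular literals per clause. Their satisfiability is W[1]-hard parameterized by $k$ [7, Theorem 3]. We may assume $M\ge3$.

As in [7], take $k$ cycles sharing a vertex $z$, and number the other vertices of each cycle $1,\dots,M$. Make each of these $k$ numbered paths a forcing target. A literal corresponds to a prefix or suffix, which we call its arm. Discard clauses that are always true, and merge literals with the same variable and direction. The arms of each clause are then disjoint.

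For a clause with at most two literals, add the path formed by $z$ and its arms. For a clause with three literals, attach a triangle with new vertices $c,d$ to the far end of the first arm, and make $cd$ a forcing target. Add the path from $c$ along the first arm, through $z$, and along the second arm. Add the analogous path from $d$ that ends along the third arm. With one of $c,d$ chosen, both paths can be hit exactly when some arm is hit.

Let $t$ be the number of forcing targets. The instance is then equivalent to the formula. The vertex $z$ and the vertices numbered $1$ form a $(k+1)$-decomposition, with $k$ bypassed chains whose links are empty. ∎

## 5 Conclusion

Among classes closed under topological minors, we have determined where paths and connected subgraphs can be hit optimally in polynomial time, assuming P ≠ NP. It remains to separate the fixed-parameter tractable parameterizations from the W[1]-hard ones within the polynomial cases. Jansen's algorithm and Theorem 5 show that both occur.

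Our algorithms need the host graph. Jansen [7] asked how hard it is to find a host graph of minimum cyclomatic number in which every given set is the vertex set of a path. This is NP-hard already for cyclomatic number one.

To see this, let $\Gamma$ be a graph of minimum degree at least two, and add new elements $p,q,r$. Take the sets $\{p,q\},\{q,r\},\{p,r\}$, and the set $\{p,q,r,u,v\}$ for each edge $uv$ of $\Gamma$. In a host graph of cyclomatic number one, the only cycle is $pqr$. The neighbor of $u\in V(\Gamma)$ towards this cycle lies in every set containing $u$, so it is one of $p,q,r$. The set for $uv$ is then spanned by a path exactly when $u$ and $v$ have different neighbors. Such a host graph therefore exists exactly when $\Gamma$ is 3-colorable.

This does not rule out solving Hitting Set without finding the host graph. Can the polynomial cases of Theorems 1 and 2 be solved from the set system alone?
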